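\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Leb}{Leb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Almost sure growth of infinitely divisible processes with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An infinitely divisible process with stationary increments consists of a Gaussian part and a Poisson superposition of paths. We find necessary and sufficient conditions for such a process to be almost surely $O(b(t))$ or $o(b(t))$, with no assumption on moments, mixing or the signs of the paths. The growth in probability and the growth of the individual paths determine the almost sure growth up to the factor $\log\log t/\log\log\log t$, which is optimal. We also prove a law of the iterated logarithm with exact constant, for every growth exponent in $(0,1)$.

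\textit{AMS 2020 Subject Classifications:} 60F15, 60G17, 60E07, 60G10, 60G55
\end{abstract}

\section{Introduction}

A process $Y=(Y(n))_{n\in\Z}$ is \textit{infinitely divisible} if all its finite-dimensional distributions are. We assume that $Y(0)=0$ and that the increments are stationary, so $Y(n)$ is the partial sum of an arbitrary stationary infinitely divisible sequence. By \cite{Mar,Ros}, $Y$ has a version
\begin{equation}\label{eq:LI}
Y(n)=a(n)+G(n)+\int x(n)\,\big(\mu(\dd x)-\bone(|x(n)|\le 1)\,\nu(\dd x)\big).
\end{equation}
Here $a$ is deterministic, $G$ is a centered Gaussian process with stationary increments and variance $\sigma^2(n)$, and $\mu$ is an independent Poisson random measure on the paths $x\colon\Z\to\R$ with $x(0)=0$. Its intensity $\nu$, the \textit{L\'evy measure} of $Y$, satisfies $\int 1\wedge x(n)^2\,\nu(\dd x)<\infty$ and is invariant under the shifts
\[
\theta_s x=x(s+\cdot)-x(s),\qquad s\in\Z.
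\]
We call the points $x_i$ of $\mu$ the \textit{shots}. Processes in continuous time are described in the same way.

This class contains L\'evy processes, fractional L\'evy processes, all Gaussian and stable processes with stationary increments, and the integrated \textit{mixed moving averages}
\begin{equation}\label{eq:MMA}
X^*(t)=\iint f_t(v,s)\,\Lambda(\dd v,\dd s),\qquad f_t(v,s)=\int_0^t f(v,u-s)\,\dd u .
\end{equation}
In \eqref{eq:MMA}, $\Lambda$ is a homogeneous infinitely divisible random measure with control measure $\pi\times\Leb$ and L\'evy measure $\lambda$, and $\nu$ is the image of $\pi\times\Leb\times\lambda$ under $(v,s,z)\mapsto (zf_t(v,s))_t$. The kernel $f(v,u)=e^{-vu}\bone(u\ge0)$ gives the supOU processes of \cite{Barn}, and indicator kernels give trawl processes.

We determine how fast the paths of a general process \eqref{eq:LI} grow. Two conditions are known to be necessary for $Y(n)=O(b(n))$ a.s.: the bound must hold in probability, and it must hold for the largest shot. Theorem \ref{thm:main} adds a third, a series formed from the absolute values of the shots at the times $2^k$, and states that the three together are necessary and sufficient. The choice $b(n)=n^{1/\gamma}$ characterizes the Marcinkiewicz--Zygmund strong law for all stationary infinitely divisible sequences and all $\gamma>0$. By Theorem \ref{thm:gap}, the first two conditions alone give
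\[
Y(n)=O\Big(b(n)\frac{\log\log n}{\log\log\log n}\Big)\quad\text{a.s.},
\]
and nothing better. In particular, they determine the growth exponent of every such process. Theorem \ref{thm:LIL} computes $\limsup Y(n)/b(n)$ from truncated variances under a single integrability condition on $\nu$.

Our starting point is the work of Grahovac and Kevei \cite{GK}. They found sufficient conditions for the Marcinkiewicz--Zygmund law for integrated supOU processes, and concluded that the intermittent moments of these processes do not produce tall peaks along the paths. Grahovac, Kevei and Mihal\v{c}i\'c \cite{GKM} extended the strong law to mixed moving averages with nonnegative integrable kernels under regularity assumptions. In both papers the law of the iterated logarithm is obtained for Gaussian noise and for noise of finite variation, while for noise of infinite variation the bounds lose a factor $\log t$ or $t^\eps$. Theorem \ref{thm:gap} explains the absence of peaks in general: a path can exceed the order given by the weak law by a power of $t$ only if individual shots do.

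Exact results were previously available for particular subclasses. For independent summands, Nagaev \cite{Nag} turned Prokhorov's dyadic criterion for the strong law into a condition on the distributions of the summands, and our third condition is in this spirit. Theorem \ref{thm:LIL} is the counterpart of the law of Klass \cite{Klass} and Einmahl and Li \cite[Theorem 3]{EL} for iid sums. Gaussian processes are treated in \cite{Orey}, and self-similar stable processes in \cite{Tak,NXZ}. Without stationarity, suprema of infinitely divisible processes have been characterized through generic chaining and small covers \cite{BM,PP,BMM}. We do not use these characterizations.

The proofs rest on two constructions. The first truncates the shots while keeping the increments stationary. It adapts the Lipschitz truncation of Acerbi and Fusco \cite{AF}. The second shows that each shot may be given an independent sign at each dyadic scale without changing the order of growth. It takes the place of the independence of disjoint blocks, and uses the comparison of tangent sequences \cite{KW}. For the lower bound in Theorem \ref{thm:LIL} we compare maxima with Gaussian ones through a smooth maximum, as in \cite{CCK}.

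The results and some applications are stated in Section \ref{sec:main}, and Section \ref{sec:pre} collects auxiliary inequalities. Sections \ref{sec:p1}, \ref{sec:p2} and \ref{sec:p3} prove the three theorems. Appendix A transfers them to continuous time, and Appendix B gives two examples on their sharpness.

We write $c$ for finite positive constants whose value is immaterial, and $\|\cdot\|_p$ for the norm of $L^p(\p)$. The variables $\eps_i$, $\eps_{ik}$ are symmetric random signs and the $\gamma_k$ are standard normal. They are independent of each other and of $(G,\mu)$.

\section{The almost sure growth}\label{sec:main}

Let $b\colon[0,\infty)\to(0,\infty)$ be constant on $[0,1]$. We call $b$ \textit{sublinear} if for some $0<h\le H<1$
\[
b(t)/t^h\ \text{ is nondecreasing and }\ b(t)/t^H\ \text{ is nonincreasing on }[1,\infty).
\]
Every regularly varying function with index in $(0,1)$ is asymptotically equal to a sublinear one. We call $b$ \textit{superlinear} if $b(t)/t$ is nondecreasing on $[1,\infty)$, and then put $h=1$. This includes $b(t)=t$. Write
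\[
b_k=b(2^k),\qquad \|x\|_b=\sup_{n\ge0}\frac{|x(n)|}{b(n)},
\]
and define the random variables
\[
\Psi_k(r)=\inf_{u>0}\ \exp\Big\{-ur+\frac{u^2}{2}\sigma^2(2^k)+\int\log\cosh\big(u\,x(2^k)\big)\,\mu(\dd x)\Big\}.
\]
The conditions for $O(b)$ are the following.
\begin{itemize}
\item[(A)] The sequence $Y(n)/b(n)$, $n\ge1$, is tight.
\item[(B)] $\nu(\|x\|_b>r)\to0$ as $r\to\infty$.
\item[(C)] Almost surely there is an $r<\infty$ with $\sum_k\Psi_k(rb_k)<\infty$.
\end{itemize}
The corresponding conditions for $o(b)$ are stronger.
\begin{itemize}
\item[(A$_0$)] $Y(n)/b(n)\to0$ in probability.
\item[(B$_0$)] $\nu(\sup_{n\ge m}|x(n)|/b(n)>r)\to0$ as $m\to\infty$, for every $r>0$.
\item[(C$_0$)] Almost surely $\sum_k\Psi_k(rb_k)<\infty$ for every $r>0$.
\end{itemize}
A linear centering can be absorbed into $Y$, and it affects only (A) and (A$_0$).

\begin{theorem}\label{thm:main}
Let $Y$ be infinitely divisible with stationary increments.
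\begin{enumerate}
\item Let $b$ be sublinear. Then $Y(n)=O(b(n))$ a.s.\ if and only if {\rm(A), (B)} and {\rm(C)} hold, and $Y(n)=o(b(n))$ a.s.\ if and only if {\rm(A$_0$), (B$_0$)} and {\rm(C$_0$)} hold.
\item Let $b$ be superlinear. Then $Y(n)=O(b(n))$ a.s.\ if and only if {\rm(B)} holds, and $Y(n)=o(b(n))$ a.s.\ if and only if {\rm(A$_0$)} and {\rm(B$_0$)} hold.
\end{enumerate}
\end{theorem}

Each term of the series in (C) involves a single time and a Poisson integral of a nonnegative function. The series is nevertheless random, and one should not expect a simple integral test in its place. Appendix B shows that (C) contains the boundedness problem for general nonnegative Poisson integrals with bounded integrands. The next theorem measures the influence of (C), and shows that it can be dropped if the weak law holds at a logarithmic rate.

\begin{theorem}\label{thm:gap}
Let $b$ be sublinear.
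\begin{enumerate}
\item If {\rm(A)} and {\rm(B)} hold, then
\begin{equation}\label{eq:gap}
Y(n)=O\Big(b(n)\frac{\log\log n}{\log\log\log n}\Big)\quad\text{a.s.}
\end{equation}
For each sublinear $b$ there is a process satisfying {\rm(A)} and {\rm(B)}, whose increments are a mixed moving average with finite variance, for which $O$ cannot be replaced by $o$.
\item Assume that for some $\delta>0$
\begin{equation}\label{eq:lograte}
\E\big(1\wedge|Y(n)|/b(n)\big)=O\big((\log n)^{-\delta}\big).
\end{equation}
Then $Y(n)=O(b(n))$ a.s.\ is equivalent to {\rm(B)}, and $Y(n)=o(b(n))$ a.s.\ is equivalent to {\rm(B$_0$)}.
\end{enumerate}
\end{theorem}

Let $H_A$ and $H_B$ be the infima of those $H>0$ for which (A) and (B), respectively, hold with $b(n)=n^H$. The infimum of the empty set is $\infty$. For supOU processes, upper bounds on the following exponent were given in \cite[Corollary 1]{GK}.

\begin{corollary}\label{cor:exp}
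The essential supremum of
\[
\limsup_{n\to\infty}\frac{\log^+|Y(n)|}{\log n}
\]
is $H_A\vee H_B$. If the increments are ergodic, the upper limit equals $H_A\vee H_B$ a.s.
\end{corollary}

\begin{proof}
If $H>H_A\vee H_B$, the upper limit is at most $H$, by Theorem \ref{thm:gap} when $H<1$ and by Theorem \ref{thm:main} when $H\ge1$. If $H$ exceeds the essential supremum, then $Y(n)=O(n^H)$ a.s., which implies (A) and (B). Finally, the upper limit is shift invariant.
\end{proof}

For example, let $Y(n)=\int f_n\,\dd M$ be symmetric $\alpha$-stable, $\alpha<2$, with control measure $m$. Then (B) reads $\int\sup_n|f_n/b(n)|^\alpha\,\dd m<\infty$ and implies (A). Thus this integral determines the exponent, whatever the underlying flow is.

To identify the constant in the upper limit, introduce the normalized truncated variance
\[
w(n)=\frac{\sigma^2(n)}{b(n)^2}+\int 1\wedge\frac{x(n)^2}{b(n)^2}\,\nu(\dd x).
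\]

\begin{theorem}\label{thm:LIL}
Let $b$ be sublinear. Assume {\rm(A$_0$)}, and that for some $p>0$
\begin{equation}\label{eq:L}
\sum_{k\ge0}\int 1\wedge\Big(\max_{0\le n\le 2^k}\frac{|x(n)|}{b_k}\Big)^p\,\nu(\dd x)<\infty .
\end{equation}
Then almost surely
\[
\limsup_{n\to\infty}\frac{\pm Y(n)}{b(n)}=a_0:=\inf\Big\{a>0:\ \sum_{n\ge1}\frac1n\exp\Big(-\frac{a^2}{2w(n)}\Big)<\infty\Big\}\in[0,\infty].
\]
In particular, the upper limit is $\varsigma$ if $2w(n)\log\log n\to\varsigma^2$, where $\varsigma\ge0$.
\end{theorem}

Condition \eqref{eq:L} becomes weaker as $p$ grows, and no regularity of $w$ is required. For a L\'evy process and large $p$, \eqref{eq:L} is the necessary condition $\sum_n\lambda(|z|>b(n))<\infty$, and the formula for $a_0$ has the form found in \cite{EL}.

\begin{proposition}\label{prop:cont}
Let $(Y(t))_{t\in\R}$ be infinitely divisible with $Y(0)=0$, stationary increments and right-continuous, locally bounded paths. Take the representation \eqref{eq:LI} on $\Q$, and let the suprema in {\rm(B), (B$_0$)} and \eqref{eq:L} run over rational times. Then the equivalences, bounds and limits in Theorems \ref{thm:main}--\ref{thm:LIL} and Corollary \ref{cor:exp} hold as $t\to\infty$ through the reals.
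\end{proposition}

We close the section by evaluating the conditions in some standard models. The process $X^*$ is always assumed to have continuous paths and the representation \eqref{eq:MMA}.

\begin{corollary}\label{cor:supOU}
Let $Y(t)=X^*(t)-mt$, where $X^*$ is an integrated supOU process and $m\in\R$, and let $b$ be sublinear. Then {\rm(B)} holds if and only if for some $r\ge1$
\begin{equation}\label{eq:supOU}
\iint b^{-1}\Big(\frac{|z|}{v}\Big)\,\bone\Big(\frac{|z|}{v}>r\,b(1/v)\Big)\,\pi(\dd v)\lambda(\dd z)<\infty .
\end{equation}
Hence \eqref{eq:supOU} is necessary for $Y(t)=O(b(t))$ a.s., and under \eqref{eq:lograte} it is sufficient.
\end{corollary}

\begin{proof}
Put $Z=|z|/v$ and $D=1/v$. Since $b$ is nondecreasing and $b(t)/t$ is nonincreasing, the norm $\|\cdot\|_b$ of the shot $(v,s,z)$ is, up to absolute constants, $Z/b(s\vee D)$ for $s>0$ and $Ze^{s/D}/b(D)$ for $s\le0$. This quantity exceeds $r$ for some $s$ only if $Z>rb(D)$. In that case it does so on a set of Lebesgue measure
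\[
b^{-1}(Z/r)+D\log\frac{Z}{rb(D)} .
\]
The second term is at most the first, and $r^{-1/h}b^{-1}(Z)\le b^{-1}(Z/r)\le b^{-1}(Z)$. The claim follows by dominated convergence.
\end{proof}

For $b(t)=t^{1/\gamma}$, the integral \eqref{eq:supOU} differs from the main condition of \cite{GK} in that, for $v<1$, the region $|z|>v$ shrinks to $|z|>rv^{1-1/\gamma}$. No distinction between finite and infinite variation is needed.

\begin{corollary}\label{cor:LIL}
\begin{enumerate}
\item In \eqref{eq:MMA} let $\Lambda$ be centered with variance measure $\tau^2\,\pi\times\Leb$. Let $f\in L^2(\pi\times\Leb)$ be of arbitrary sign, with $\int(\int|f(v,u)|\,\dd u)^2\pi(\dd v)<\infty$. Then
\[
\limsup_{t\to\infty}\frac{\pm X^*(t)}{\sqrt{2t\log\log t}}=\tau\Big(\int\Big(\int f(v,u)\,\dd u\Big)^2\pi(\dd v)\Big)^{1/2}\quad\text{a.s.}
\]
\item Let $\zeta_s$ be iid, centered and infinitely divisible, with finite variance and L\'evy measure $\lambda$. For $0<|d|<1/2$ put
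\[
Y(n)=\sum_{s\in\Z}\big((n-s)_+^d-(-s)_+^d\big)\zeta_s,\qquad b(n)\sim n^{d+1/2}\sqrt{2\log\log n},
\]
where $u_+^d=0$ for $u\le0$, and let $\varsigma^2=\lim n^{-2d-1}\Var\, Y(n)$. If $\sum_n\lambda(|z|>b(n))<\infty$, which is automatic for $d>0$, then $\limsup\pm Y(n)/b(n)=\varsigma$ a.s. Otherwise $\limsup|Y(n)|/b(n)=\infty$ a.s.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Put $Z=|z|\int|f(v,u)|\,\dd u$ and $A_t(s)=|z|\int_0^t|f(v,u-s)|\,\dd u$. The shot $(v,s,z)$ is bounded on $[0,t]$ by $A_t(s)\le Z$, and $\int A_t(s)\,\dd s=tZ$. Therefore
\[
\sum_k\int 1\wedge\big(2^{-k/2}A_{2^k}(s)\big)^3\,\dd s\le\sum_k2^{k/2}Z\,(1\wedge2^{-k}Z^2)\le cZ^2,
\]
which gives \eqref{eq:L} for $b(t)\sim\sqrt{2t\log\log t}$. Similarly,
\[
\int x(n)^2\bone(|x(n)|>b(n))\,\nu(\dd x)\le n\iint Z^2\bone(Z>b(n))\,\dd\pi\,\dd\lambda=o(n).
\]
By dominated convergence $\Var\, X^*(n)/n$ tends to the square of the stated constant, and hence so does $2w(n)\log\log n$. Chebyshev's inequality gives (A$_0$).

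2. The shot $(s,z)$ is bounded on $[0,n]$ by $c|z|n^{d\vee0}(1+|s|/n)^{d-1}$. The function $\beta(n)=b(n)/n^{d\vee0}$ is regularly varying with index $\rho=(d\wedge0)+1/2<1-d$. Take $p>1/\rho$ and put $y_k=|z|/\beta(2^k)$. After summation over $s$, the contribution of $z$ to \eqref{eq:L} is at most
\[
c\sum_k2^k\big(y_k^p\wedge y_k^{1/(1-d)}\big)\le c\,(1\wedge z^2)+c\,\#\{n\ge1:\beta(n)<|z|\}.
\]
This is $\lambda$-integrable under the stated condition. Since $|x(n)|>b(n)$ forces $|z|>c\beta(n)$, we also have $w(n)b(n)^2=(1+o(1))\Var\, Y(n)$, and Theorem \ref{thm:LIL} applies. For $s\ge0$ the shot $(s,z)$ takes the value $z$ at time $s+1$, so (B) fails if the series diverges. Theorem \ref{thm:main} and ergodicity then give the last claim.
\end{proof}

\section{Preliminaries}\label{sec:pre}

If we replace $(G,\mu)$ in \eqref{eq:LI} by its image under $\theta_s$, we obtain $Y(s+n)-Y(s)$ up to a deterministic constant. The constant is zero because the two variables have the same law. Thus the increments of $Y$ and the shots are jointly stationary.

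We use the following form of the inequalities of Kahane and Hoffmann-J{\o}rgensen. Consider a c\`adl\`ag process in a finite-dimensional normed space, started at $0$, with independent symmetric increments and jumps of norm at most $r$. Its terminal value $\xi$ satisfies
\begin{equation}\label{eq:HJ}
\p(\|\xi\|>2mr)\le\big(4\p(\|\xi\|>r)\big)^m,\qquad m=1,2,\dots
\end{equation}
To see this, stop the process each time it has moved by more than $r$ since the previous stop. Each such move has norm at most $2r$, so $\|\xi\|>2mr$ requires $m$ stops. By two applications of L\'evy's inequality, each further stop has conditional probability at most $4\p(\|\xi\|>r)$.

The first lemma is standard, cf.\ \cite{RS}. Let $T$ be countable and let $\|\cdot\|$ be the supremum norm on $\R^T$. Let $(Z(t))_{t\in T}$ have the form \eqref{eq:LI}, with an arbitrary centered Gaussian part $G$ and with measurable functions $f_t(x)$ in place of $x(n)$. Put $S(t)=\sum_i\eps_if_t(x_i)$. This series converges because $\sum_if_t(x_i)^2<\infty$ a.s.

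\begin{lemma}\label{lem:basic}
We have $\|Z\|<\infty$ a.s.\ if and only if $\|G+S\|<\infty$ a.s.\ and the family $(Z(t))_{t\in T}$ is tight. In that case $\|G\|$ and $\|S\|$ are a.s.\ finite, and $\nu(\|f\|>r)\to0$ as $r\to\infty$. If in addition $\|f\|$ is $\nu$-essentially bounded, then $\|Z\|$ has moments of all orders.
\end{lemma}

\begin{proof}
Let $Z'$ be an independent copy of $Z$. Then $Z-Z'$ is distributed as the sum of two independent copies of $G+S$. If $Z$ is bounded, so are $G$ and $S$ by L\'evy's inequality. The same inequality given $\mu$ yields
\[
1-e^{-\nu(\|f\|>r)}=\p\big(\sup\nolimits_i\|f(x_i)\|>r\big)\le2\p(\|S\|>r).
\]
Conversely, if $Z-Z'$ is bounded, Fubini's theorem provides a deterministic function $z$ with $\|Z-z\|<\infty$ a.s., and tightness forces $z$ to be bounded.

For the last claim choose $r\ge\|f\|$ with $\p(\|Z-Z'\|>r)\le1/8$. On a finite subset of $T$, the vector $Z-Z'$ is the terminal value of a symmetric L\'evy process to which \eqref{eq:HJ} applies. Hence $\|Z-Z'\|$, and with it $\|Z\|$, has an exponentially decaying tail.
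\end{proof}

Next we interpret (C). The variables
\[
W_k=\sigma(2^k)\gamma_k+\sum_i\eps_{ik}\,x_i(2^k),\qquad k\ge0,
\]
are conditionally independent given $\mu$.

\begin{lemma}\label{lem:C}
For $r>0$ we have $\Psi_k(4r)/16\le\p(|W_k|>r\mid\mu)\le2\Psi_k(r)$. Consequently, {\rm(C)} is equivalent to $W_k=O(b_k)$ a.s., and {\rm(C$_0$)} is equivalent to $W_k=o(b_k)$ a.s.
\end{lemma}

\begin{proof}
We work given $\mu$. Since $\Psi_k(r)=\inf_ue^{-ur}\E e^{uW_k}$, the upper bound is Chernoff's. Let $P=\p(|W_k|>r)$. We may assume $P<1/16$, and then $|x_i(2^k)|\le r$ for all $i$ by symmetry. If $8Pe^{2ur}\le1$, then \eqref{eq:HJ} gives
\[
\E e^{uW_k}\le e^{2ur}\sum_{m\ge0}\big(4Pe^{2ur}\big)^m\le2e^{2ur}.
\]
So $\Psi_k(4r)\le2e^{-2ur}$ for all such $u$, which proves the lower bound. The equivalences follow from the two Borel--Cantelli lemmas.
\end{proof}

The last lemma is a deterministic estimate of Morrey's type. For $y\colon\Z\to\R$ let $M_jy(t)=2^{-j}\sum_{0\le s<2^j}y(t+s)$. Then $M_0y=y$ and
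\begin{align}
M_{j+1}y(t)-M_jy(t)&=2^{-j-1}\sum_{t\le s<t+2^j}\big(y(s+2^j)-y(s)\big),\label{eq:id1}\\
M_jy(t+1)-M_jy(t)&=2^{-j}\big(y(t+2^j)-y(t)\big).\label{eq:id2}
\end{align}
Put $q=2/h$, and for $g\colon\Z\to[0,\infty)$ let
\[
g^*=\sup_{n\ge0}\Big(\frac1{2n+1}\sum_{|s|\le n}g(s)^q\Big)^{1/q}.
\]
If $g$ is a stationary sequence, the dominated ergodic theorem in $L^2$, applied to $g^q$, gives
\begin{equation}\label{eq:dom}
\|g^*\|_{2q}\le c\,\|g(0)\|_{2q}.
\end{equation}

\begin{lemma}\label{lem:chain}
Let $0\le l\le k$, and suppose that $|y(s+2^j)-y(s)|\le b_jg_j(s)$ for all $s\in\Z$ and $0\le j\le l$. If $|t|,|t'|\le2^{k+1}$ and $|t-t'|\le2^l$, then
\[
|y(t)-y(t')|\le3b_k\sum_{j=0}^l2^{-(k-j)h/2}g_j^* .
\]
\end{lemma}

\begin{proof}
Let $\delta_j$ be the maximum of $b_jM_jg_j$ over $[-2^{k+1},2^{k+1}]$. By \eqref{eq:id1}, $|y-M_ly|\le\frac12\sum_{j<l}\delta_j$ at both $t$ and $t'$. By \eqref{eq:id2}, $|M_ly(t)-M_ly(t')|\le\delta_l$. Finally, H\"older's inequality and $b_j\le2^{-(k-j)h}b_k$ give
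\[
\delta_j\le b_j\,(7\cdot2^{k-j})^{1/q}g_j^*\le3b_k2^{-(k-j)h/2}g_j^*.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:p1}

Deleting the shots with $\|x\|_b>r$ would provide moments, but it would destroy stationarity. Instead, in Lemma \ref{lem:trunc} we modify each shot at the times from which it grows too fast. Lemma \ref{lem:dyadic} then reduces the problem to dyadic times, which gives sufficiency. The necessity of (C) is the harder direction, and it comes from Lemma \ref{lem:dec}.

Let $b$ be sublinear or superlinear and assume (B). Fix $r$ with $\nu(\|x\|_b>r)<\infty$, and put
\[
\cT(x)=\{s\in\Z:\ \|\theta_sx\|_b\le r\}.
\]
Then $\cT(\theta_sx)=\cT(x)-s$ and $\nu(0\notin\cT)<\infty$. The sets $\{\min\cT=s\}$ are disjoint and have equal measure, and for $s\ge1$ they lie in $\{0\notin\cT\}$. Hence they are null, and so are the sets $\{\max\cT=s\}$. Thus for $\nu$-almost every $x$, the set $\cT(x)$ is either empty or unbounded in both directions.

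In the first case put $\bar x=0$. In the second case let $\hat x$ agree with $x$ on $\cT(x)$ and be linear in between, and put $\bar x=\hat x-\hat x(0)$. The map $x\mapsto\bar x$ commutes with the shifts, and $\nu(\bar x(n)\ne x(n))<\infty$. Therefore
\[
\bar Y(n)=Y(n)-\sum_i\big(x_i(n)-\bar x_i(n)\big)
\]
has stationary increments, and it has the form \eqref{eq:LI} with the shots $\bar x_i$.

A \textit{gap} of $x$ is an open interval between consecutive points of $\cT(x)$. If $n$ lies in a gap, let $\ell_n(x)\ge2$ be its length. Put $U_n=\sum b(\ell_n(x_i))$, where the sum is over the finitely many shots for which $n$ lies in a gap.

\begin{lemma}\label{lem:trunc}
Assume {\rm(B)}.
\begin{enumerate}
\item $U_n=o(b(n))$ a.s.
\item The sum $\sum_i|x_i(n)-\bar x_i(n)|$ is a.s.\ $O(b(n))$, and it is $o(b(n))$ under {\rm(B$_0$)}.
\item If $b$ is sublinear, then $\|\bar x\|_b\le3r$.
\end{enumerate}
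\end{lemma}

\begin{proof}
1. For $j\ge1$ and $m\ge0$, let $N_{j,m}$ be the number of shots for which $m2^{j-1}$ lies in a gap with length in $[2^j,2^{j+1})$. It is a Poisson variable whose mean $\nu_j$ does not depend on $m$, and $\sum_j\nu_j\le\nu(0\notin\cT)<\infty$. In particular, for each $m$ we have $N_{j,m}=0$ for large $j$. Moreover,
\[
\p\big(N_{j,m}>\log(m+2)\big)\le(m+2)^{-2}\,\E\big[e^{2N_{j,m}}\bone(N_{j,m}\ge1)\big]\le c\,\nu_j(m+2)^{-2}.
\]
This is summable in $(j,m)$, so $K=\sup_{j,m}N_{j,m}/\log(m+2)$ is a.s.\ finite.

A gap of length at least $2^j$ that contains $n$ also contains one of the two multiples of $2^{j-1}$ adjacent to $n$. Hence
\[
U_n\le\sum_{j\ge1}b_{j+1}\big(N_{j,\lfloor n/2^{j-1}\rfloor}+N_{j,\lceil n/2^{j-1}\rceil}\big).
\]
Fix $J\ge1$ and let $2^k\le n<2^{k+1}$. In the terms with $j\ge k-J$ the second index is at most $2^{J+2}$, so all these terms vanish for large $k$. The remaining terms add up to at most $cKb_k\sum_{i>J}i2^{-ih}$. Letting $J\to\infty$ proves the claim.

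2. If $n$ lies in a gap with left end $s$, then both $x(n)$ and $\hat x(n)$ are within $rb(\ell_n(x))$ of $x(s)$. So the sum is at most
\[
2r(U_n+U_0)+\sum_{i:\,\cT(x_i)=\emptyset}|x_i(n)|.
\]
The last sum has finitely many terms. Each is $O(b(n))$ under (B) and $o(b(n))$ under (B$_0$).

3. Between consecutive points of $\cT(x)$ at distance $\ell$, the slope of $\hat x$ is at most $rb(\ell)/\ell$ in absolute value. As $b(t)/t$ is nonincreasing, $|\hat x(t)-\hat x(s)|\le rb(t-s)$ whenever $s<t$ lie in the closure of the same gap. The same bound holds for $s,t\in\cT(x)$. Any interval splits into at most three intervals of these kinds.
\end{proof}

\begin{lemma}\label{lem:dyadic}
Let $b$ be sublinear. If {\rm(B)} holds and $Y(2^k)=O(b_k)$ a.s., then $Y(n)=O(b(n))$ a.s. If also {\rm(B$_0$)} holds, then
\begin{equation}\label{eq:equi}
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \max_{n\le n'\le(1+\delta)n}\frac{|Y(n')-Y(n)|}{b(n)}=0\quad\text{a.s.}
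\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trunc}, the stationary sequence
\[
g(s)=\sup_{j\ge0}|\bar Y(s+2^j)-\bar Y(s)|/b_j
\]
is a.s.\ finite. Since $\|\bar x\|_b\le3r$, it has all moments by Lemma \ref{lem:basic}. So $g^*<\infty$ a.s.\ by \eqref{eq:dom}. For $t,t'$ as in Lemma \ref{lem:chain} we get
\[
|\bar Y(t)-\bar Y(t')|\le c\,g^*\,b_k2^{-(k-l)h/2}.
\]
Taking $l=k$ shows that $\bar Y(n)=O(b(n))$. Taking $k-l$ fixed and large shows \eqref{eq:equi} for $\bar Y$. Part 2 of Lemma \ref{lem:trunc} transfers both statements to $Y$.
\end{proof}

We now separate the scales. Put $S=\sum_i\eps_ix_i$ and $S^{(k)}=\sum_i\eps_{ik}x_i$. The next lemma holds for every shift invariant L\'evy measure.

\begin{lemma}\label{lem:dec}
Let $b$ be sublinear and $p=4/h$. With a constant $c$ depending only on $h$ and $H$,
\begin{equation}\label{eq:dec}
Q:=\Big\|\sup_k\frac{|S^{(k)}(2^k)|}{b_k}\Big\|_p\le cR,\qquad\text{where }\ R:=\Big\|\sup_k\frac{|S(2^k)|}{b_k}\Big\|_p .
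\end{equation}
The same inequality holds with $\sigma(2^k)\gamma_k$ in place of $S^{(k)}(2^k)$ and $G$ in place of $S$.
\end{lemma}

\begin{proof}
Assume $R<\infty$. Then $\int x(1)^2\nu(\dd x)<\infty$, and by shift invariance all the series over $i$ below converge in $L^2$.

We may also assume $Q<\infty$. Indeed, replace $b(t)$ by $b(t)(1\vee t/L)^{(1-H)/2}$. This function is sublinear with exponents $h$ and $(1+H)/2$. The replacement does not increase $R$, and it makes $Q$ finite because $\|S^{(k)}(2^k)\|_p\le Rb_k$. At the end we let $L\to\infty$.

For a path $y$ define the smoothed increment
\[
\Gamma_{k,l}(y)=2^{-l}\sum_{0\le u<2^l}\big(M_ly(2^k-u)-M_ly(-u)\big),
\]
so that $\Gamma_{k,0}(y)=y(2^k)$. Fix $J\ge1$ and write $k_-=(k-J)\vee0$ and $k_+=k+J$. We first prove that
\begin{equation}\label{eq:band}
\Big\|\sup_kb_k^{-1}\big|\Gamma_{k,k_-}(S^{(k)})-\Gamma_{k,k_+}(S^{(k)})\big|\Big\|_p\le16JR .
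\end{equation}
It is enough to consider $k\le K$ for a fixed $K$.

Let $d_{il}$, $0\le l<K+J$, be uniform on $\{0,1\}$ and independent of each other and of everything else. Put
\[
u_{il}=\sum_{m<l}d_{im}2^m,\qquad \tau_i=u_{i,K+J},\qquad y_i=\theta_{\tau_i}x_i .
\]
Since each shift preserves $\nu$, the marked Poisson processes $(y_i,(d_{il})_l)_i$ and $(x_i,(d_{il})_l)_i$ have the same law. In particular, $\sum_i\eps_iy_i$ has the law of $S$.

For $0\le l\le K+J$, let $\cF_l$ be generated by all $x_i$, all $\eps_i$ and the digits $d_{im}$ with $m\ge l$. These $\sigma$-fields decrease in $l$. Averaging over the lower digits gives
\[
\alpha_i(k,l):=\E[y_i(2^k)\mid\cF_l]=M_ly_i(2^k-u_{il})-M_ly_i(-u_{il}).
\]
Doob's inequality, applied to the conditional expectations of $\sup_k|\sum_i\eps_iy_i(2^k)|/b_k$, yields
\begin{equation}\label{eq:doob}
\Big\|\max_{k,l}b_k^{-1}\Big|\sum_i\eps_i\alpha_i(k,l)\Big|\Big\|_p\le2R.
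\end{equation}

Fix $-J\le j<J$. For those $0\le k\le K$ with $l=k+j\ge0$, put
\[
D_k=\sum_i\eps_i\big(\alpha_i(k,l)-\alpha_i(k,l+1)\big),\qquad
D_k'=\sum_i\eps_{ik}\big(\alpha_i(k,l)-\alpha_i(k,l+1)\big).
\]
Both are measurable with respect to $\cH_k=\cF_{k+j}\vee\sigma(\eps_{im}:i\ge1,\ m\ge k)$. The difference $\alpha_i(k,l)-\alpha_i(k,l+1)$ is $2d_{il}-1$ times an $\cF_{l+1}$-measurable variable. So, given $\cH_{k+1}$, the sums $D_k$ and $D_k'$ are Rademacher series with the same coefficients.

For $u>0$ let $A_k=\{|D_k|>ub_k\}$, $A_k'=\{|D_k'|>ub_k\}$ and $C_k=\bigcap_{m>k}A_m^c\in\cH_{k+1}$. Then $\p(A_k'\cap C_k)=\p(A_k\cap C_k)$, and therefore
\[
\p\Big(\bigcup_kA_k'\Big)\le\p\Big(\bigcup_kA_k\Big)+\sum_k\p(A_k'\cap C_k)=2\,\p\Big(\bigcup_kA_k\Big).
\]
Together with \eqref{eq:doob}, this gives $\|\max_k|D_k'|/b_k\|_p\le8R$. Summing over the $2J$ values of $j$, we obtain
\[
\Big\|\max_kb_k^{-1}\Big|\sum_i\eps_{ik}\big(\alpha_i(k,k_-)-\alpha_i(k,k_+)\big)\Big|\Big\|_p\le16JR .
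\]
The norm is unchanged if we replace $y_i$ by $x_i$ in the explicit formula for $\alpha_i$. After this replacement, the average of $\alpha_i(k,l)$ over the digits is $\Gamma_{k,l}(x_i)$. Jensen's inequality and the linearity of $\Gamma_{k,l}$ prove \eqref{eq:band}.

It remains to bound the scales outside $[k_-,k_+]$. For $j\in\Z$ put
\[
V_j(s)=\sup_{k\ge0\vee(-j)}\frac{|S^{(k)}(s+2^{k+j})-S^{(k)}(s)|}{b_{k+j}} .
\]
This sequence is stationary in $s$, and relabeling the signs shows that $\|V_j(0)\|_p\le Q$. So $\|V_j^*\|_p\le cQ$ by \eqref{eq:dom}.

For $k\le J$ we have $\Gamma_{k,k_-}(y)=y(2^k)$. For $k>J$, $\Gamma_{k,k_-}(y)$ is an average of increments $y(2^k+s)-y(s)$ with $|s|<2^{k-J}$. Hence Lemma \ref{lem:chain} gives
\[
\big|S^{(k)}(2^k)-\Gamma_{k,k_-}(S^{(k)})\big|\le6b_k\sum_{j\ge J}2^{-jh/2}V_{-j}^* .
\]
For $l\ge k$, \eqref{eq:id2} gives $|\Gamma_{k,l}(y)|\le2^{k-2l}\sum_{|s|\le2^l}|y(s+2^l)-y(s)|$. Thus
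\[
\big|\Gamma_{k,k_+}(S^{(k)})\big|\le3\cdot2^{-J}b_{k+J}V_J^*\le3\cdot2^{-J(1-H)}b_kV_J^* .
\]
Combining the last two displays with \eqref{eq:band}, we find
\[
Q\le16JR+c\big(2^{-Jh/2}+2^{-J(1-H)}\big)Q .
\]
Since $Q<\infty$, a large $J$ gives \eqref{eq:dec}.

For the Gaussian statement, apply \eqref{eq:dec} to the intensity equal to $m$ times the law of $G/\sqrt m$. Then $S$ is distributed as $\sqrt{N/m}\,G$, with $N$ an independent Poisson variable of mean $m$. As $m\to\infty$, the finite-dimensional distributions of $(S^{(k)}(2^k))_k$ converge to those of $(\sigma(2^k)\gamma_k)_k$ by the central limit theorem. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
1. Assume (A), (B) and (C). The process $G+S$ is infinitely divisible, has stationary increments and satisfies (B). Given $\mu$, its value at $2^k$ has the law of $W_k$. By Lemma \ref{lem:C} and the first Borel--Cantelli lemma, this value is $O(b_k)$ a.s. Lemma \ref{lem:dyadic} gives $G(n)+S(n)=O(b(n))$, and Lemma \ref{lem:basic} together with (A) gives $Y(n)=O(b(n))$.

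Conversely, let $Y(n)=O(b(n))$ a.s. By Lemma \ref{lem:basic}, (A) and (B) hold, and both $G$ and $S$ are $O(b)$. By Lemma \ref{lem:trunc}, so is $\bar S=\sum_i\eps_i\bar x_i$. The norms $\|G\|_b$ and $\|\bar S\|_b$ have all moments by Lemma \ref{lem:basic}. Applying Lemma \ref{lem:dec} to $G$ and to the shots $\bar x_i$, we get
\[
\sigma(2^k)\gamma_k+\sum_i\eps_{ik}\bar x_i(2^k)=O(b_k)\quad\text{a.s.}
\]
Another use of Lemma \ref{lem:trunc} shows that $W_k=O(b_k)$ a.s., which is (C).

We turn to the statement on $o(b)$. Conditions (B) and (B$_0$) say that $\sup_i|x_i(n)|$ is a.s.\ $O(b(n))$ and $o(b(n))$, respectively, and Lemma \ref{lem:C} puts (C) and (C$_0$) in the same form. A random sequence tends to zero a.s.\ (in probability) if and only if it is a.s.\ bounded (tight) after division by some deterministic $\delta(n)\downarrow0$. Enlarging $\delta$, we can use the same function for several sequences and make $t^{h/2}\delta(t)$ nondecreasing. Then $b\delta$ is sublinear, and the claim follows from the statement on $O(b\delta)$.

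2. Necessity follows as above, since Lemma \ref{lem:basic} needs no regularity of $b$. Assume (B), and let $E=\{x:0\notin\cT(x)\text{ or }1\notin\cT(x)\}$, a set of finite measure. The stationary sequence
\[
\zeta_s=\bar Y(s+1)-\bar Y(s)-\sum_i\theta_s\bar x_i(1)\,\bone(\theta_sx_i\in E)
\]
is integrable, because its L\'evy measure is supported in $[-rb(1),rb(1)]$. By Lemma \ref{lem:trunc}, $\max_{0\le s\le n}U_s=o(b(n))$. So for large $n$, every gap containing an integer of $[0,n]$ has length at most $n$, and the slope of $\bar x_i$ on it is at most $rb(n)/n$ in absolute value. By the ergodic theorem,
\[
|\bar Y(n)|\le\sum_{s=0}^{n-1}|\zeta_s|+\frac{rb(n)}n\sum_{s=0}^{n-1}\#\{i:\theta_sx_i\in E\}=O(b(n))\quad\text{a.s.}
\]
Hence $Y(n)=O(b(n))$ a.s.

Finally assume (A$_0$) and (B$_0$). If $b(t)/t\to\infty$, choose $\delta\downarrow0$ such that (B) holds for $b\delta$. Then apply the previous paragraph to $t\sup_{1\le s\le t}b(s)\delta(s)/s$, which is superlinear and $o(b(t))$. If $b(t)/t$ is bounded, then $\bar x(1)$ is bounded and $\bar Y$ has integrable increments. By the ergodic theorem and Lemma \ref{lem:trunc}, $Y(n)/b(n)$ converges a.s., and the limit is zero by (A$_0$).
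\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:p2}

If $\phi_n$ is the characteristic function of $Y(n)/b(n)$, the L\'evy--Khintchine formula gives
\begin{equation}\label{eq:wbound}
w(n)\le c\,\delta^{-3}\int_0^\delta-\log|\phi_n(u)|\,\dd u,\qquad0<\delta\le1 .
\end{equation}
So $w$ is bounded under (A), tends to zero under (A$_0$), and is $O((\log n)^{-\delta})$ under \eqref{eq:lograte}.

1. By Lemma \ref{lem:trunc}, the variables $\bar Y(n)/b(n)$ are tight and their L\'evy measures are supported in $[-3r,3r]$. By \eqref{eq:wbound} for $\bar Y$ their variances are bounded, and then so are their means. Hence for some constant $c_0$ and all $n\ge1$ and $u\in\R$,
\[
\log\E e^{u\bar Y(n)/b(n)}\le c_0e^{c_0|u|}.
\]
Taking $|u|=c_0^{-1}\log\log k$, we obtain
\[
\p\Big(|\bar Y(2^k)|>Kb_k\frac{\log k}{\log\log k}\Big)\le2k^{c_0-K/c_0},
\]
which is summable for large $K$. Thus \eqref{eq:gap} holds along $n=2^k$. The norming in \eqref{eq:gap} is asymptotically equal to a sublinear function for which (B) holds, so Lemma \ref{lem:dyadic} extends the bound to all $n$. Optimality is shown in Appendix B.

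2. Since \eqref{eq:lograte} implies (A$_0$), it is enough to show that (B) implies (C) and that (B$_0$) implies (C$_0$). For $r>0$ define $W_k^r$ as $W_k$, but keeping only the shots with $|x_i(2^k)|\le rb_k$. This is a symmetric infinitely divisible variable with variance at most $(1\vee r^2)w(2^k)b_k^2$. By \eqref{eq:HJ} and Chebyshev's inequality,
\[
\p(|W_k^r|>2mrb_k)\le\big(4(1\vee r^{-2})w(2^k)\big)^m=O(k^{-m\delta}).
\]
Fixing $m>1/\delta$, we get $\limsup_k|W_k^r|/b_k\le2mr$ a.s. Under (B), there is a.s.\ an integer $r$ with $W_k=W_k^r$ for all $k$. Under (B$_0$), this equality holds eventually for every $r>0$. Lemma \ref{lem:C} finishes the proof.\qed

\section{Proof of Theorem \ref{thm:LIL}}\label{sec:p3}

We first remove the large shots at each fixed time. The upper bound then follows from Bernstein's inequality and Lemma \ref{lem:dyadic}. For the lower bound we find many times at which the truncated variables are nearly uncorrelated, and compare their maximum with a Gaussian one.

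Let $L_k$ be the $k$th term of \eqref{eq:L} plus $2^{-k}$, and define $k(n)$ by $2^{k(n)-1}<n\le2^{k(n)}$. For $0<u\le1$,
\begin{equation}\label{eq:big}
\nu\Big(\max_{n:\,k(n)=k}|x(n)|/b(n)>u\Big)\le(2/u)^pL_k .
\end{equation}
In particular, (B$_0$) holds. For large $n$ put
\[
\eta_n=L_{k(n)}^{1/(2p)},\quad f_n(x)=\frac{x(n)}{b(n)}\bone\big(|x(n)|\le\eta_nb(n)\big),\quad\xi_n=\frac{G(n)}{b(n)}+\int f_n\,\dd(\mu-\nu).
\]
By \eqref{eq:big}, the number of shots with $|x_i(n)|>\eta_nb(n)$ is Poisson with mean at most $cL_{k(n)}^{1/2}$, and
\begin{equation}\label{eq:var}
0\le w(n)-\E\xi_n^2\le cL_{k(n)}^{1/2}.
\end{equation}
The difference $Y(n)/b(n)-\xi_n$ is the contribution of these shots plus a constant. The constant tends to zero, because (A$_0$) holds and $w(n)\to0$. The probability that there are two such shots, or one larger than $\eps b(n)$, is $O(L_{k(n)})$. So for each $\eps>0$,
\begin{equation}\label{eq:approx}
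\p\big(|Y(n)/b(n)-\xi_n|>2\eps\big)=O(L_{k(n)}).
\end{equation}

\begin{lemma}\label{lem:upper}
We have $\limsup_n|Y(n)|/b(n)\le a_0$ a.s.
\end{lemma}

\begin{proof}
Let $a,\eps>0$. We apply Bernstein's inequality and distinguish whether or not $a\eta_n\le2\eps w(n)$. This gives
\[
\p(|\xi_n|>a)\le2\exp\Big(-\frac{a^2}{2w(n)+a\eta_n}\Big)\le2\exp\Big(-\frac{a^2}{2(1+\eps)w(n)}\Big)+2e^{-c/\eta_n}.
\]
The last term is $O(L_{k(n)})$, and $\sum_nL_{k(n)}/n<\infty$. With \eqref{eq:approx} we conclude that for every $a>a_0$,
\begin{equation}\label{eq:spitzer}
\sum_n\frac{P_n}n<\infty,\qquad\text{where }\ P_n=\p(|Y(n)|>ab(n)).
\end{equation}
For $2^k<n\le2^{k+1}$, stationarity of the increments gives $\p(|Y(2^k)|>5ab_k)\le P_n+P_{n+2^k}$. Averaging over these $n$ and summing over $k$ shows that $Y(2^k)=O(b_k)$ a.s. Hence \eqref{eq:equi} holds.

If the upper limit exceeded $a$, then by \eqref{eq:equi} we would have $|Y|>ab$ throughout infinitely many intervals $[n,(1+\delta)n]$, for some random $\delta>0$. This is impossible, because $\sum_nn^{-1}\bone(|Y(n)|>ab(n))<\infty$ a.s.\ by \eqref{eq:spitzer}.
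\end{proof}

\begin{lemma}\label{lem:times}
Let $0<a<a_0$. There are $\kappa>0$ and infinitely many $m$ for which there is a set $T$ of $\lceil e^{a^2m/2}\rceil$ integers with the following properties. The numbers $k(n)$, $n\in T$, are distinct and exceed $m$, and $L_{k(n)}\le e^{-\kappa m}$. Uniformly in $n,n'\in T$,
\begin{equation}\label{eq:cov}
\E\xi_n\xi_{n'}=m^{-1}\bone(n=n')+O(m^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\kappa$ with $a^2+4\kappa<a_0^2$. The sets $E_m=\{n:m\le1/w(n)<m+1\}$ are finite. By the definition of $a_0$, for infinitely many $m$
\[
\sum_{n\in E_m}\frac1n\ge e^{(a^2/2+2\kappa)m},
\]
and then $k(n)$ takes at least this many values on $E_m$. Discard a value $k$ if $k\le m$, or if $L_j>e^{-\kappa m}$ for some $j\in[k,k+m]$. Since $\sum L_j<\infty$, at most $cme^{\kappa m}$ values are discarded. For large $m$ we can select $\lceil e^{a^2m/2}\rceil$ of the remaining values at mutual distances greater than $2m$. Let $T$ contain one $n\in E_m$ for each of them. The diagonal case of \eqref{eq:cov} follows from \eqref{eq:var}.

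Let $n<n'$ be in $T$, so that $n'\ge2^{2m}n$. Put $K=\lceil m^{2/(1-H)}\rceil$, which is at most $2^m$ for large $m$, and let $s$ range over $0,n,\dots,(K-1)n$. Let $B$ be the set of paths for which $|x(Kn)|>b(Kn)$, or for which, for some $s$,
\[
|\theta_sx(n)|\vee|\theta_{n'+s}x(n)|>\eta_nb(n)\quad\text{or}\quad|\theta_sx(n')|>\eta_{n'}b(n').
\]
By \eqref{eq:big}, $\nu(B)\le cKe^{-\kappa m/2}$. Let $\rho$ be the law of $G$ plus the restriction of $\nu$ to $B^c$. Averaging over the shifts $\theta_s$ and using $|f_nf_{n'}|\le1$, we get
\[
|\E\xi_n\xi_{n'}|\le\frac1{Kb(n)b(n')}\Big|\sum_s\int\theta_sx(n)\,\theta_sx(n')\,\rho(\dd x)\Big|+\nu(B).
\]
Since $w\le1$ eventually, the $L^2(\rho)$-norms of $\theta_sx(n)$ and $\theta_{n'+s}x(n)$ are at most $b(n)$. Those of $x(n')$ and $x(Kn)$ are at most $b(n')$ and $b(Kn)$. Now
\[
\sum_s\theta_sx(n)=x(Kn),\qquad\theta_sx(n')-x(n')=\theta_{n'}x(s)-x(s),
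\]
and the last expression has norm at most $2Kb(n)$. The Cauchy--Schwarz inequality gives
\[
|\E\xi_n\xi_{n'}|\le\frac{b(Kn)}{Kb(n)}+\frac{2Kb(n)}{b(n')}+\nu(B)\le K^{H-1}+2K2^{-2mh}+cKe^{-\kappa m/2},
\]
which is $O(m^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LIL}]
The process $-Y$ satisfies the same assumptions as $Y$. In view of Lemma \ref{lem:upper}, it remains to show that $\limsup Y(n)/b(n)\ge a$ a.s.\ for $0<a<a_0$. Let $m\to\infty$ through the values in Lemma \ref{lem:times}. Write $\xi=(\xi_n)_{n\in T}$, $f=(f_n)_{n\in T}$ and $\eta=\max_{n\in T}\eta_n\le e^{-\kappa m/(2p)}$.

Let $\chi$ be a centered Gaussian vector with the covariance of $\xi$. By \eqref{eq:cov} and the Sudakov--Fernique comparison with independent normal variables of variance $m^{-1}-cm^{-2}$,
\begin{equation}\label{eq:SF}
\E\max_{n\in T}\chi_n\ge(1-o(1))\sqrt{2m^{-1}\log|T|}=a-o(1).
\end{equation}

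Put $\beta=m^2$ and $F(y)=\beta^{-1}\log\sum_{n\in T}e^{\beta y_n}$. Then $0\le F(y)-\max_ny_n\le\beta^{-1}\log|T|\to0$. The gradient $(\pi_n(y))_n$ of $F$ is a probability vector, and $\pi_n(y+uf)\le e^{2\beta\eta}\pi_n(y)$ for $0\le u\le1$. The third derivative of $F$ in the direction $f$ is $\beta^2$ times the third central moment of $f$ under this vector. Since $\beta\eta\to0$, the remainder in the second order Taylor expansion of $F(y+f)$ is at most $c\beta^2\eta\sum_n\pi_n(y)f_n^2$ in absolute value.

Write $\xi=\xi^G+J(1)$, where $\xi^G$ is the Gaussian part and $J$ is a centered pure jump L\'evy process whose L\'evy measure is the image of $\nu$ under $f$. Let $J'$ be an independent Brownian motion with the covariance of $J$. The derivative of $u\mapsto\E F(\xi^G+J(u)+J'(1-u))$ is the expected $\nu$-integral of the Taylor remainder. Hence
\begin{equation}\label{eq:lind}
|\E F(\xi)-\E F(\chi)|\le c\beta^2\eta\max_{n\in T}w(n)\to0 .
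\end{equation}

Let $\Sigma$ be the covariance matrix of $\xi^G$. The Poincar\'e inequality for infinitely divisible vectors \cite{Chen} states that
\[
\Var\, F(\xi)\le\E\big\langle\nabla F(\xi),\Sigma\nabla F(\xi)\big\rangle+\E\int\big(F(\xi+f)-F(\xi)\big)^2\,\dd\nu .
\]
By Jensen's inequality for the weights $\pi_n(\xi)$, the right-hand side is at most $c\max_{n\in T}w(n)\le c/m$. With \eqref{eq:SF} and \eqref{eq:lind}, this shows that $\p(\max_{n\in T}\xi_n>a-\eps)\to1$ for every $\eps>0$.

Since $\sum_{n\in T}L_{k(n)}\le\sum_{k>m}L_k\to0$, \eqref{eq:approx} gives
\[
\p\Big(\max_{n\in T}\frac{Y(n)}{b(n)}>a-3\eps\Big)\to1 .
\]
As $\min T\to\infty$, the upper limit is at least $a-3\eps$ a.s.
\end{proof}

\section*{Appendix A: Continuous time}

We prove Proposition \ref{prop:cont}. Lemma \ref{lem:basic} with $T=\Q\cap[0,\infty)$ shows that the new version of (B) is necessary for $O(b)$, and the argument with $b\delta$ shows the same for (B$_0$) and $o(b)$. The lemma on bounded intervals shows that (B$_0$) still implies (B). Condition \eqref{eq:L} implies (B$_0$) as in \eqref{eq:big}. So it suffices to prove that $Y(t)-Y(\lfloor t\rfloor)$ is a.s.\ $O(b(t))$ under (B) and $o(b(t))$ under (B$_0$).

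Define $\cT(x)\subset\Z$ as before, using the new norm. The proof that $U_n=o(b(n))$ is unchanged. For rational $t\in[0,1]$ write
\[
Y(n+t)-Y(n)=Z_n(t)+\sum_{i:\,n\notin\cT(x_i)}\theta_nx_i(t).
\]
The shots for which $n$ lies in a gap contribute at most $2rU_n$. The finitely many shots with $\cT(x_i)=\emptyset$ contribute $O(b(n+t))$, or $o(b(n+t))$ under (B$_0$). The process $Z_n$ is bounded, its law does not depend on $n$, and its shots are bounded by $rb(1)$. By Lemma \ref{lem:basic}, $\sup_t|Z_n(t)|$ has all moments, so it is a.s.\ $o(n^h)$ by the Borel--Cantelli lemma. Right continuity extends the bounds to real $t$.\qed

\section*{Appendix B: Two examples}

In both examples $b$ is an arbitrary sublinear function, $G=0$, and the shots carry independent symmetric signs, so that $Y$ is symmetric. We use the bound
\begin{equation}\label{eq:geo}
\sum_{k\ge0}b_k\,(1\wedge n2^{-k})\le c\,b(n).
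\end{equation}

\textit{The factor in \eqref{eq:gap} is optimal.} Let $\Delta_k(u)=b_k(1-2^{-k}|u|)_+$. For $k\ge0$ and $s\in\Z$, give the shot
\[
x(n)=\Delta_k(n-s)-\Delta_k(-s)
\]
the intensity $2^{-k}$. The increments of $Y$ then form a mixed moving average. We have $|x(n)|\le b_k(1\wedge n2^{-k})\le b(n)$, so (B) holds. For each $k$, the shots with $x(n)\ne0$ have total intensity at most $4$. By \eqref{eq:geo}, $\E Y(n)^2\le cb(n)^2$, so (A) holds.

For $k\ge1$ let $N_k$ count the shots of type $k$ with $2^k\le s<3\cdot2^{k-1}$. The $N_k$ are independent Poisson variables with mean $1/2$, and each of these shots has $|x(2^k)|\ge b_k/2$. Put $m_k=\lfloor\log k/(2\log\log k)\rfloor$ for large $k$. Then
\[
\p(W_k\ge m_kb_k/2\mid\mu)\ge2^{-m_k-1}\bone(N_k\ge m_k).
\]
The variables on the right are independent and bounded, with expectations $k^{-1/2+o(1)}$, so their sum diverges a.s. Thus $W_k\ge m_kb_k/2$ infinitely often, and (C$_0$) fails for the norming in \eqref{eq:gap}. By Theorem \ref{thm:main}, $O$ cannot be replaced by $o$ there.

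\medskip
\textit{Condition {\rm(C)} contains a general boundedness problem.} Let $(v_i)$ be a Poisson process with an arbitrary $\sigma$-finite intensity $\rho$. Let $g_k$ be measurable functions with $0\le g_k\le1$ and $\sup_k\int g_k\,\dd\rho<\infty$, listed so that each occurs infinitely often. Put
\[
M=\sup_k\sum_ig_k(v_i).
\]
Attach independent phases $u_{ik}$, uniform on $[0,2\pi]$, to the points, and take the shots
\[
x_i(n)=\sum_{k\ge0}b_kg_k(v_i)\big(\cos(\pi n2^{-k}+u_{ik})-\cos u_{ik}\big).
\]
Their intensity is shift invariant. By \eqref{eq:geo}, $\|x_i\|_b\le c$ and $\E Y(n)^2\le cb(n)^2$, so (A) and (B) hold. We claim that $Y(n)=O(b(n))$ a.s.\ if and only if $M<\infty$ a.s.

One direction follows from $\sum_i|x_i(n)|\le cMb(n)$. For the other, condition on $(v_i)$, and fix a function $g$ in the list and a finite set $I$ of points. The value $x_i(2^k)$ is $-2b_kg_k(v_i)\cos u_{ik}$ plus a function of the phases $u_{ij}$ with $j>k$. Given these phases, the event that $|x_i(2^k)|\ge b_kg_k(v_i)$ for all $i\in I$ has probability at least $3^{-|I|}$. So it occurs a.s.\ for infinitely many $k$ with $g_k=g$. For such $k$,
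\[
\p\Big(W_k\ge b_k\sum_{i\in I}g(v_i)\ \Big|\ (v_i),(u_{ij})\Big)\ge2^{-|I|-1}.
\]
It follows that $\limsup_kW_k/b_k\ge M$ a.s. If $Y(n)=O(b(n))$ a.s., then (C) holds by Theorem \ref{thm:main}, and Lemma \ref{lem:C} gives $M<\infty$ a.s.

\end{document}
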